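# A short proof of the Chekhov–Mazzocco theorem by folding chords

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chekhov and Mazzocco computed the Poisson brackets of geodesic functions on an annulus with $n$ orbifold points. They proved that these brackets define an abstract Poisson algebra $\mathfrak D_n$, and wrote them in the generating-function form of a semiclassical twisted $q$-Yangian. We give a short, self-contained proof of all three statements. The main observation is that $\mathfrak D_n$ is the Nelson–Regge algebra of chords with endpoints in $\mathbb Z$, folded by translation by $n$.

## 1. The theorem and its earlier proofs

### Statement

Let $\epsilon$ be the sign function, with $\epsilon(0)=0$. Fix $1\le n<N$. Write $X'=X\otimes1$, $X''=1\otimes X$ and $\Omega=\sum E_{xy}\otimes E_{yx}$. The Korotkin–Samtleben bracket [KS] on functions of $M_1,\dots,M_N\in GL_2(\mathbb C)$ is the skew biderivation given by

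$$
\begin{aligned}
2\{M_r\overset{\otimes}{,}M_r\}&=M_r''\Omega M_r'-M_r'\Omega M_r'',\\
2\{M_r\overset{\otimes}{,}M_s\}&=M_r'\Omega M_s''+M_s''\Omega M_r'-\Omega M_r'M_s''-M_s''M_r'\Omega\qquad(r<s).
\end{aligned}\tag{1}
$$

We evaluate functions and brackets at points where $M_1,\dots,M_n$ have trace $0$ and determinant $1$. These matrices are the monodromies at the orbifold points, and each has square $-1$. The remaining poles are merged into a hole with monodromy $H=M_{n+1}\cdots M_N$. The geodesic functions are

$$
G_{ij}^{(k)}=-\operatorname{Tr}(M_iH^kM_jH^{-k}),\qquad 1\le i,j\le n,\quad k\in\mathbb Z .
$$

They satisfy

$$
G_{ij}^{(k)}=G_{ji}^{(-k)},\qquad G_{ii}^{(0)}=2. \tag{2}
$$

Let $\mathfrak D_n$ be the commutative $\mathbb C$-algebra generated by *symbols* $G_{ij}^{(k)}$ subject only to (2). It is a polynomial ring in infinitely many variables.

For fixed $j,i,p,l\in\{1,\dots,n\}$ and $m,k\ge0$, put

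$$
\Delta_t=G_{jl}^{(k+t)}G_{pi}^{(m-t)}-G_{jp}^{(t)}G_{il}^{(k-m+t)},\qquad \omega_s=\epsilon(s)-\epsilon(s-m).
$$

If $m=0$, all $\omega_s$ vanish. If $m>0$, the nonzero ones are $(\omega_0,\dots,\omega_m)=(1,2,\dots,2,1)$.

**Theorem** ([CM, Theorem 6.1]).

**(a)** *For all $m,k\ge0$, the geodesic functions satisfy*

$$
\begin{aligned}
\{G_{ji}^{(m)},G_{pl}^{(k)}\}={}&\epsilon(j-p)\Delta_0-\epsilon(j-l)\Delta_{-k}-\epsilon(i-p)\Delta_m+\epsilon(i-l)\Delta_{m-k}\\
&+\sum_s\omega_s(\Delta_{s-k}-\Delta_s).
\end{aligned}\tag{3}
$$

**(b)** *Formula (3) defines a Poisson bracket on $\mathfrak D_n$.*

**(c)** *Let $\mathcal G_{ij}(\lambda)=\mathcal A_{ij}+\sum_{k\ge1}G_{ij}^{(k)}\lambda^{-k}$, where $\mathcal A_{ij}$ is $G_{ij}^{(0)}$, $1$ or $0$ according as $i<j$, $i=j$ or $i>j$. Then (3) is equivalent to*

$$
\begin{aligned}
\{\mathcal G_{ji}(\lambda),\mathcal G_{pl}(\mu)\}
={}&\Big(\epsilon(j-p)-\frac{\lambda+\mu}{\lambda-\mu}\Big)\mathcal G_{pi}(\lambda)\mathcal G_{jl}(\mu)\\
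&+\Big(\epsilon(i-l)+\frac{\lambda+\mu}{\lambda-\mu}\Big)\mathcal G_{jl}(\lambda)\mathcal G_{pi}(\mu)\\
&+\Big(\epsilon(i-p)-\frac{1+\lambda\mu}{1-\lambda\mu}\Big)\mathcal G_{jp}(\lambda)\mathcal G_{il}(\mu)\\
&+\Big(\epsilon(j-l)+\frac{1+\lambda\mu}{1-\lambda\mu}\Big)\mathcal G_{li}(\lambda)\mathcal G_{pj}(\mu),
\end{aligned}\tag{4}
$$

*with the fractions expanded in powers of $\lambda^{-1}$.*

Formula (3) abbreviates the two relations printed in [CM]. For $m=0$ it is their first relation. For $0<m\le k$ it is their second: the first line of (3) gives their four $\epsilon$-terms, and the sum equals

$$
\sum_{s=0}^m\omega_s\Big(G_{pi}^{(k+m-s)}G_{jl}^{(s)}-G_{pi}^{(m-s)}G_{jl}^{(k+s)}+G_{il}^{(k-m+s)}G_{jp}^{(s)}-G_{li}^{(m-s)}G_{pj}^{(k-s)}\Big).
$$

These are the four rows of their square bracket, the last read backwards.

### Earlier proofs

For (a), Chekhov and Mazzocco first derive the brackets of $H$ and its powers. They then outline a "rather long" computation using the Leibniz rule, a graphical calculus and skein relations. Part (c) is left as an exercise. Part (b) occupies their Appendix B. That proof checks sums of twelve, five and five terms in three spectral parameters, and then treats the cases where indices coincide. Their later paper [CM2] refers back to this verification.

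They also point out a second route to (b): formula (4) is the semiclassical limit of the twisted $q$-Yangian of Molev, Ragoucy and Sorba [MRS]. This route needs a Poincaré–Birkhoff–Witt theorem to show that the limit is a polynomial ring. See [MR] for the corresponding argument at level zero.

At level zero, (3) is the Nelson–Regge bracket [NR], also found by Ugaglia [U]. It has a Poisson–Lie explanation due to Boalch and Xu [B, X]. I know of no proof of the whole theorem other than that of [CM].

### What is new

The theorem is due to Chekhov and Mazzocco. The contribution here is the proof, together with the description of $\mathfrak D_n$ as a folded chord algebra, formula (10), which I have not seen elsewhere.

- For (a), every gradient we need is a sum of conjugates of one commutator. Lagrange's identity then gives (3) term by term.
- For (b), folding reduces the Jacobi identity to three chords. Their Jacobiator is a product of two factors, one of which always vanishes.
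- For (c), the fractions in (4) are geometric series over the translates of a chord.

The proof uses no quantum algebra, Yang–Baxter equation or Poisson reduction, and the Jacobi identity is proved without spectral parameters. No result of [CM] is assumed, nor is the Jacobi identity for the Goldman or Nelson–Regge bracket.

Several ingredients are known, and we prove each in the form needed. The gradient form of (1) is standard in the Fock–Rosly and quasi-Poisson formalisms [FR, AKM]. The expression $K$ in §3, its vanishing, and the idea of factoring the Jacobiator occur in Labourie's work on the swapping algebra [La, §2]; our evaluation of $K$ is shorter. Summing a bracket over translates is a construction of Golenishcheva-Kutuzova and Kac [GK] and Li [Li]. Formula (11) is a rewriting of [CM2, (1.1)].

## 2. Proof of (a): the geodesic functions

Write $\langle X,Y\rangle=\operatorname{Tr}(XY)$. Conjugation preserves this form.

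**The bracket in terms of gradients.** For a function $\varphi$, define matrices $L_r\varphi$ and $R_r\varphi$ as follows. The variation $\delta M_r=ZM_r$ changes $\varphi$ by $\langle Z,L_r\varphi\rangle$, and $\delta M_r=M_rZ$ changes it by $\langle Z,R_r\varphi\rangle$. Thus $R_r\varphi=M_r^{-1}(L_r\varphi)M_r$. The difference $\xi_r=L_r-R_r$ corresponds to $\delta M_r=[Z,M_r]$.

The term $M_r'\Omega M_s''=\sum M_rE_{xy}\otimes E_{yx}M_s$ of (1) contributes $\langle R_r\varphi,L_s\psi\rangle$ to $2\{\varphi,\psi\}$. Reading the other terms in the same way gives

$$
2\{\varphi,\psi\}=\sum_{r,s}\epsilon(r-s)\langle\xi_r\varphi,\xi_s\psi\rangle+\sum_r\big(\langle L_r\varphi,R_r\psi\rangle-\langle R_r\varphi,L_r\psi\rangle\big).\tag{5}
$$

Now let $\varphi,\psi$ be functions of $M_1,\dots,M_n,H$ that are invariant under simultaneous conjugation. Three cancellations occur.

1. The right side of (5) equals $\sum_{x,y}\epsilon(x-y)\langle D_x\varphi,D_y\psi\rangle$, where
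$$(D_1,\dots,D_{2N})=(L_1,-R_1,\dots,L_N,-R_N).$$
Two adjacent entries that are negatives of each other can be deleted from this list without changing the sum. On our functions, $R_r=L_{r+1}$ for $n<r<N$. So (5) holds with $M_{n+1},\dots,M_N$ replaced by the single matrix $H$.

2. Invariance gives $\xi_1+\dots+\xi_n=-\xi_H$. Hence the terms of the first sum that involve $H$ add up to $\langle\xi_H\varphi,\xi_H\psi\rangle-\langle\xi_H\varphi,\xi_H\psi\rangle=0$.

3. For $r\le n$, conjugation by $M_r$ is an orthogonal involution, so it is self-adjoint. Hence the $r$-th term of the second sum is zero.

Since $\langle L_H\varphi,L_H\psi\rangle=\langle R_H\varphi,R_H\psi\rangle$, what remains is

$$
2\{\varphi,\psi\}=\sum_{r,s\le n}\epsilon(r-s)\langle\xi_r\varphi,\xi_s\psi\rangle-\langle(L_H+R_H)\varphi,\ \xi_H\psi\rangle.\tag{6}
$$

**The gradients.** Let $T$ be conjugation by $H$. Take

$$
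\varphi=G_{ji}^{(m)},\qquad\psi=G_{pl}^{(k)},\qquad U=[M_j,T^mM_i],\qquad V=[M_p,T^kM_l].
$$

If $M_j$ varies by $[X,M_j]$ and $T^mM_i$ varies by $[Y,T^mM_i]$, then $\varphi=-\langle M_j,T^mM_i\rangle$ varies by $\langle Y-X,U\rangle$.

For $\delta M_r=[Z,M_r]$ we have $X=\delta_{rj}Z$ and $Y=\delta_{ri}T^mZ$. For $\delta H=ZH$ we have $X=0$ and $Y=\sum_{s=0}^{m-1}T^sZ$. Hence $L_H\varphi=\sum_{s=0}^{m-1}T^{-s}U$ and $R_H\varphi=T^{-1}L_H\varphi$. The same applies to $\psi$, so

$$
\begin{aligned}
\xi_r\varphi&=\delta_{ri}T^{-m}U-\delta_{rj}U,&\qquad (L_H+R_H)\varphi&=\sum_s\omega_sT^{-s}U,\\
\xi_r\psi&=\delta_{rl}T^{-k}V-\delta_{rp}V,&\qquad \xi_H\psi&=V-T^{-k}V.
\end{aligned}\tag{7}
$$

**Lagrange's identity.** Traceless $2\times2$ matrices satisfy $XY+YX=\langle X,Y\rangle I$. Therefore $[X,[Y,Z]]=2\langle X,Y\rangle Z-2\langle X,Z\rangle Y$, and

$$
\langle[W,X],[Y,Z]\rangle=2\big(\langle W,Z\rangle\langle X,Y\rangle-\langle W,Y\rangle\langle X,Z\rangle\big).
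$$

For $(W,X,Y,Z)=(M_j,T^mM_i,T^tM_p,T^{k+t}M_l)$, this says $\langle U,T^tV\rangle=2\Delta_t$. Thus $\langle T^{-s}U,T^{-t}V\rangle=2\Delta_{s-t}$.

Substitute (7) into (6). The double sum gives twice the first line of (3), and the last term gives twice the second line. ∎

## 3. Proof of (b): the Jacobi identity

### Chords

Let $\mathcal N$ be the commutative $\mathbb C$-algebra generated by symbols $g_{ab}$, for $a,b\in\mathbb Z$, subject only to $g_{ab}=g_{ba}$ and $g_{aa}=2$. Think of $ab$ as a chord in the upper half-plane, and put

$$
\ell(ab,cd)=\epsilon(a-c)-\epsilon(a-d)-\epsilon(b-c)+\epsilon(b-d).
$$

This is twice the signed intersection number of the two chords when their endpoints are distinct.

**Lemma.** *The formula*

$$
\{g_{ab},g_{cd}\}=\ell(ab,cd)\,(g_{ad}g_{bc}-g_{ac}g_{bd})\tag{8}
$$

*defines a Poisson bracket on $\mathcal N$.*

*Proof.* Both factors in (8) change sign under $a\leftrightarrow b$ and under $c\leftrightarrow d$. In particular, they vanish when $a=b$ or $c=d$. Exchanging the two chords changes the sign of the first factor only. So (8) defines a skew biderivation, and it suffices to check the Jacobi identity on three generators $g_{ab},g_{cd},g_{ef}$.

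Let $\sum^{+}$ denote the sum over all eight combinations of the flips $a\leftrightarrow b$, $c\leftrightarrow d$, $e\leftrightarrow f$. Let $\sum^{-}$ denote the same sum with a factor $-1$ for each flip. The Leibniz rule gives

$$
\{\{g_{ab},g_{cd}\},g_{ef}\}={\sum}^{+}\ell(ab,cd)\,\ell(ad,ef)\;g_{bc}g_{de}g_{fa}.
$$

The monomial $g_{bc}g_{de}g_{fa}$ is unchanged when the three chords are permuted cyclically. So the Jacobiator is $J=\sum^{+}K\,g_{bc}g_{de}g_{fa}$, where

$$
K=\ell(ab,cd)\ell(ad,ef)+\ell(cd,ef)\ell(cf,ab)+\ell(ef,ab)\ell(eb,cd).
$$

To evaluate $K$, put

$$
u_x=\epsilon(x-a)-\epsilon(x-b),\quad v_x=\epsilon(x-c)-\epsilon(x-d),\quad w_x=\epsilon(x-e)-\epsilon(x-f).
$$

We have $\ell(ab,cd)=v_a-v_b=u_d-u_c$ and $\ell(ad,ef)=w_a-w_d$. So the first summand of $K$ is $(v_a-v_b)w_a+(u_c-u_d)w_d$. When we add its two cyclic images, the mixed terms cancel:

$$
K=(v_aw_a-v_bw_b)+(w_cu_c-w_du_d)+(u_ev_e-u_fv_f)={\sum}^{-}S(a,c,e),
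$$

where

$$
S(x,y,z)=\epsilon(x-y)\epsilon(x-z)+\epsilon(y-z)\epsilon(y-x)+\epsilon(z-x)\epsilon(z-y).
$$

In particular, $K$ changes sign under each flip. Therefore

$$
J=\Big({\sum}^{-}S(a,c,e)\Big)\Big({\sum}^{-}g_{bc}g_{de}g_{fa}\Big).\tag{9}
$$

Now $S(x,y,z)=1$ unless $x=y=z$. Indeed, its terms are $1,-1,1$ in some order for distinct arguments, and $1,0,0$ when exactly two agree. So the first factor of (9) vanishes unless the three chords have a common endpoint.

If they do, we may assume $a=c=e$, and then the second factor vanishes. Its terms with no flips and with three flips are $\pm g_{ab}g_{ad}g_{af}$, and they cancel. The terms with one flip add up to $-g_{aa}(g_{ab}g_{df}+g_{ad}g_{fb}+g_{af}g_{bd})$, and those with two flips add up to the opposite. ∎

### Folding

The translation $\tau g_{ab}=g_{a+n,b+n}$ is a Poisson automorphism of $\mathcal N$. Define a surjective algebra homomorphism

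$$
\pi:\mathcal N\to\mathfrak D_n,\qquad \pi(g_{i+\alpha n,\,j+\beta n})=G_{ij}^{(\beta-\alpha)}\qquad(1\le i,j\le n).
$$

By (2), its kernel is the ideal generated by the elements $\tau y-y$. We define the bracket on $\mathfrak D_n$ by

$$
\boxed{\ \{\pi x,\pi y\}=\sum_{t\in\mathbb Z}\pi\{x,\tau^ty\}.\ }\tag{10}
$$

The sum is finite, because $\ell=0$ when one chord lies strictly to the left of the other. Since $\pi\tau=\pi$, the right side is skew in $x,y$ and obeys the Leibniz rule. It vanishes when $y$ is replaced by $\tau y-y$. So (10) is a well-defined skew biderivation of $\mathfrak D_n$.

Applying (10) twice gives the finite sum

$$
\{\{\pi x,\pi y\},\pi z\}=\sum_{(r,s,t)\in\mathbb Z^3/\mathbb Z(1,1,1)}\pi\{\{\tau^rx,\tau^sy\},\tau^tz\}.
$$

The index set is cyclically symmetric. Hence the Jacobiator of $\pi x,\pi y,\pi z$ is a sum of images of Jacobiators in $\mathcal N$, and it vanishes by the Lemma.

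It remains to see that (10) is (3). Take $x=g_{j,\,i+mn}$ and $y=g_{p,\,l+kn}$. The $t$-th term of (10) is the image of (8) with

$$
(a,b,c,d)=(j,\ i+mn,\ p+tn,\ l+(k+t)n),
$$

so it equals $\ell(ab,cd)\Delta_t$. For $|h|<n$ we have $\epsilon(h-tn)=\epsilon(h)\delta_{t,0}-\epsilon(t)$. Hence

$$
\begin{aligned}
\ell(ab,cd)={}&\epsilon(j-p)\delta_{t,0}-\epsilon(j-l)\delta_{t,-k}-\epsilon(i-p)\delta_{t,m}+\epsilon(i-l)\delta_{t,m-k}\\
&+\omega_{t+k}-\omega_t .
\end{aligned}
$$

Multiplying by $\Delta_t$ and summing over $t$ gives (3). ∎

## 4. Proof of (c): the generating function

Put $\theta_{ab}=\frac12(1+\epsilon(b-a))$, and let $A_{ab}=\theta_{ab}g_{ab}$ be the upper triangular half of $g$. We first rewrite (8) as

$$
\tfrac12\{A_{ab},A_{cd}\}=-\theta_{ac}A_{cb}A_{ad}+\theta_{db}A_{ad}A_{cb}+\theta_{cb}A_{ac}A_{bd}-\theta_{ad}A_{db}A_{ca}.\tag{11}
$$

Let $P=\theta_{ac}\theta_{cb}\theta_{bd}$ and $Q=\theta_{ca}\theta_{ad}\theta_{db}$. These vanish unless $a\le c\le b\le d$ and $c\le a\le d\le b$, respectively.

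For $a<b$ and $c<d$ we have $\ell(ab,cd)=2(Q-P)$. Indeed, both sides vanish if the intervals $[a,b]$ and $[c,d]$ are equal, disjoint, or one lies in the interior of the other. Otherwise, by skew-symmetry, we may assume $a\le c\le b\le d$ with at most one equality. Both sides are then $-2$ if there is no equality, and $-1$ if there is one.

It follows that

$$
\tfrac12\{A_{ab},A_{cd}\}=(Q-P)(g_{ad}g_{bc}-g_{ac}g_{bd})
$$

for all $a,b,c,d$, since both sides vanish if $a\ge b$ or $c\ge d$. The part containing $g_{ac}g_{bd}$ is exactly the last two terms of (11). The other part gives the first two terms, because

$$
Q-P=\theta_{cb}Q-\theta_{ad}P=(\theta_{db}-\theta_{ac})\,\theta_{ad}\theta_{cb}.
$$

The first equality holds when $a=b=c=d$, as both sides are zero. In every other case, $Q\ne0$ forces $\theta_{cb}=1$ and $P\ne0$ forces $\theta_{ad}=1$. The second equality uses $\theta_{xy}+\theta_{yx}=1$. This proves (11).

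Now we fold. The generating series of $A$ and $2\theta$ are

$$
\sum_t\pi(A_{i,j+tn})z^{-t}=\mathcal G_{ij}(z),\qquad
\sum_t2\theta_{i,j+tn}z^{-t}=\epsilon(j-i)+\frac{z+1}{z-1}=:\rho_{ij}(z).
$$

Put $(a,b,c,d)=(j+\alpha n,\ i+\beta n,\ p+\gamma n,\ l+\delta n)$. By (10),

$$
\{\mathcal G_{ji}(\lambda),\mathcal G_{pl}(\mu)\}=\sum_{(\alpha,\beta,\gamma,\delta)\in\mathbb Z^4/\mathbb Z(1,1,1,1)}\lambda^{\alpha-\beta}\mu^{\gamma-\delta}\;\pi\{A_{ab},A_{cd}\}.
$$

For each term of (11), split the weight $\lambda^{\alpha-\beta}\mu^{\gamma-\delta}$ to match its three factors:

$$
\begin{array}{c|c|c}
\text{term}&\text{weight}&\text{sum}\\ \hline
-2\theta_{ac}A_{cb}A_{ad}&(\lambda/\mu)^{\alpha-\gamma}\,\lambda^{\gamma-\beta}\,\mu^{\alpha-\delta}&-\rho_{jp}(\lambda/\mu)\,\mathcal G_{pi}(\lambda)\,\mathcal G_{jl}(\mu)\\
2\theta_{db}A_{ad}A_{cb}&(\lambda/\mu)^{\delta-\beta}\,\lambda^{\alpha-\delta}\,\mu^{\gamma-\beta}&\rho_{li}(\lambda/\mu)\,\mathcal G_{jl}(\lambda)\,\mathcal G_{pi}(\mu)\\
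2\theta_{cb}A_{ac}A_{bd}&(\lambda\mu)^{\gamma-\beta}\,\lambda^{\alpha-\gamma}\,\mu^{\beta-\delta}&\rho_{pi}(\lambda\mu)\,\mathcal G_{jp}(\lambda)\,\mathcal G_{il}(\mu)\\
-2\theta_{ad}A_{db}A_{ca}&(\lambda\mu)^{\alpha-\delta}\,\lambda^{\delta-\beta}\,\mu^{\gamma-\alpha}&-\rho_{jl}(\lambda\mu)\,\mathcal G_{li}(\lambda)\,\mathcal G_{pj}(\mu)
\end{array}
$$

In each row the three exponents range independently over $\mathbb Z$, so the sum factors as shown. Only nonpositive exponents contribute, so every coefficient is a finite sum. The four entries of the last column are the four terms of (4).

Conversely, (4) prescribes the bracket of every pair of polynomial generators of $\mathfrak D_n$, so it determines the bracket (3). This completes the proof of the theorem. ∎

**Remark (the twisted $q$-Yangian).** The last column also displays the reflection equation. Put

$$
\mathsf r=\sum_{x,y=1}^n\rho_{xy}(\lambda/\mu)E_{xy}\otimes E_{yx},\qquad
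\tilde{\mathsf r}=\sum_{x,y=1}^n\rho_{xy}(\lambda\mu)E_{xy}\otimes E_{xy},
$$

and let $\mathcal G'=\mathcal G(\lambda)\otimes1$ and $\mathcal G''=1\otimes\mathcal G(\mu)$. Then (4) is the coefficient of $E_{ji}\otimes E_{pl}$ in

$$
\{\mathcal G(\lambda)\overset{\otimes}{,}\mathcal G(\mu)\}=-\mathsf r\,\mathcal G'\mathcal G''+\mathcal G'\mathcal G''\mathsf r+\mathcal G'\tilde{\mathsf r}\,\mathcal G''-\mathcal G''\tilde{\mathsf r}\,\mathcal G'.
$$

The defining relation of $Y'_q(\mathfrak o_n)$ in [CM] is $R\,\mathcal G'\tilde R\,\mathcal G''=\mathcal G''\tilde R\,\mathcal G'R$, where $R=R(\lambda,\mu)$ is the trigonometric $R$-matrix and $\tilde R=R(\lambda^{-1},\mu)^{T_1}$. For $q=e^{-\hbar}$, up to scalar factors, $R=1+\hbar\mathsf r+O(\hbar^2)$ and $\tilde R=1-\hbar\tilde{\mathsf r}+O(\hbar^2)$. So the display above is the limit of $\hbar^{-1}[\mathcal G',\mathcal G'']$ as $\hbar\to0$.
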